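# Unique equilibrium states for Bonatti–Viana diffeomorphisms by exchanging orbit blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climenhaga, Fisher and Thompson proved that a Hölder potential for a Bonatti–Viana diffeomorphism has a unique equilibrium state when its pressure exceeds an explicit threshold. We give a short proof, with a slightly better threshold, using only classical ergodic theory and Brouwer's fixed point theorem. Given two distinct ergodic equilibrium states, we take a typical orbit of each and exchange long blocks between them with a small probability $p$. Per block, this gains entropy of order $p\log(1/p)$ and costs $O(p)$, contradicting the variational principle.

## 1. Introduction

### Setting and statement

Give $\mathbb T^4=\mathbb R^4/\mathbb Z^4$ its Euclidean metric. Let $A\in SL(4,\mathbb Z)$ be hyperbolic, with two-dimensional stable and unstable spaces $F^s,F^u$, and write $v=v^s+v^u$ accordingly. Let $f_A$ be the induced automorphism and $h$ its topological entropy.

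Let $g$ be a $C^1$ diffeomorphism homotopic to $f_A$. We assume the following, for some $q,q'\in\mathbb T^4$ and $\rho,\eta>0$.

**(H1)** The map $g$ preserves two foliations $W^{cs},W^{cu}$ with $C^1$ leaves, tangent to continuous plane fields $E^{cs},E^{cu}$. On $E^{cs}$ we have $|v^u|\le|v^s|/3$, and on $E^{cu}$ we have $|v^s|\le|v^u|/3$.

**(H2)** There are positive constants $\lambda_s<1<\lambda_{cs}$ and $\lambda_{cu}<1<\lambda_u$ such that:

- $Dg$ multiplies lengths in $E^{cs}$ by at most $\lambda_{cs}$, and by at most $\lambda_s$ outside $B(q,\rho)$;
- $Dg$ multiplies lengths in $E^{cu}$ by at least $\lambda_{cu}$, and by at least $\lambda_u$ outside $B(q',\rho)$;
- $\lambda_{cs}+\lambda_s\le2$ and $\lambda_{cu}^{-1}+\lambda_u^{-1}\le2$.

**(H3)** $20\rho\le\eta$ and $12\eta\|Dg\|_\infty\le1$.

Let $L$ be such that every $(n,\eta)$-separated set for $f_A$ has at most $Le^{nh}$ points. We only use the case $n=1$. Put $H(t)=-t\log t-(1-t)\log(1-t)$ and
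$$
\lambda=\max\{\lambda_{cs},\lambda_{cu}^{-1}\},\qquad
\gamma=\max\left\{\frac{\log\lambda_{cs}}{\log\lambda_{cs}-\log\lambda_s},\ \frac{\log\lambda_{cu}}{\log\lambda_{cu}-\log\lambda_u}\right\}.
$$
The hypotheses give $\lambda<2$, $\gamma\le1/2$, $\eta\le1/12$ and $\rho\le1/240$. Set $U=B(q,60\rho)$ and $U'=B(q',60\rho)$.

The *pressure* $P(\varphi;g)$ is the supremum of $h_\mu(g)+\int\varphi\,d\mu$ over invariant probability measures. An *equilibrium state* is a measure attaining it.

**Theorem 1.** *Assume (H1)–(H3). Let $\varphi:\mathbb T^4\to\mathbb R$ be Hölder continuous, and put*
$$
\Phi_0=6\log\lambda+(1-\gamma)\sup_{U\cup U'}\varphi+\gamma\Big(\sup_{\mathbb T^4}\varphi+\log L+h\Big)+H(2\gamma).
$$
*If $\Phi_0<P(\varphi;g)$, then $\varphi$ has exactly one equilibrium state.*

This contains the main theorem of Climenhaga, Fisher and Thompson [CFT, Theorem A, stated precisely as Theorem 4.1], which concerns $C^1$ perturbations of the examples of Bonatti and Viana [BV]. Conditions (H1)–(H3) follow from their standing assumptions. Their threshold $\Phi$ uses larger balls and has an additional variation term, so $\Phi_0\le\Phi$. Section 5 gives the comparison.

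### Previous results

Buzzi and Fisher [BF] proved uniqueness of the measure of maximal entropy for these examples. The only proof I know of the full theorem is that of [CFT]. It verifies the hypotheses of the Climenhaga–Thompson criterion [CT, Theorem 5.6], a non-uniform version of Bowen's theorem [B]. That criterion is itself a substantial result. Its proof decomposes orbit segments, bounds partition sums up to multiplicative constants, constructs a measure with Gibbs bounds, and then proves ergodicity and uniqueness. Pacifico, Yang and Yang [PYY] weakened its specification hypothesis, keeping this structure.

For $C^{1+\alpha}$ diffeomorphisms, countable Markov codings give uniqueness among homoclinically related hyperbolic measures [BO, BCS]. That route needs more smoothness than we have. Parra, Ramírez and Vivas [PRV] recently treated partially hyperbolic deformations of $f_A$, for potentials that factor through the semiconjugacy to $f_A$.

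### What is new

We replace the Climenhaga–Thompson criterion by Theorem 2 below, which has a short direct proof. Its hypotheses concern only typical orbits, and this also shortens their verification. We need no orbit decomposition, Gibbs bounds, uniform partition sum estimates, density of leaves, Pliss lemma or symbolic coding.

The ideas have the following sources. Splicing two typical sequences to gain entropy is a technique of symbolic dynamics [PQS, AQ, Q]. It is used with potentials in [AAY], and it is related to entropy–energy arguments in statistical mechanics [SS]. Theorem 2 adapts it to non-expansive maps with non-uniform shadowing. Lemmas 3 and 4, and the covering in Lemma 6, adapt geometric ideas from [CFT, §6] and are proved here in full.

### Classical facts used

Let $T$ be a homeomorphism of a compact metric space, and let $\varphi$ be continuous with finite pressure $P$. Write $S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ T^k$ and $d_n(x,y)=\max_{0\le k<n}d(T^kx,T^ky)$. A set is $(n,\varepsilon)$-*separated* if distinct points have $d_n$-distance at least $\varepsilon$. We write $\mathbf H$ for Shannon entropy and $\mathbf I$ for mutual information.

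Besides the theorems of Birkhoff, Brouwer and Shannon–McMillan–Breiman, we use the following facts. See [W] for (F1) and (F2).

**(F1) Variational principle.** For fixed $\varepsilon>0$ and any $(n,\varepsilon)$-separated sets $E_n$,
$$\limsup_{n\to\infty}\frac1n\log\sum_{e\in E_n}\exp S_n\varphi(e)\le P.$$
By ergodic decomposition, $P$ is also the supremum over ergodic measures, and almost every ergodic component of an equilibrium state is an equilibrium state.

**(F2) Generators.** Call an invariant measure $m$ *$\varepsilon$-expansive* if, for $m$-almost every $x$, the only $y$ with $d(T^kx,T^ky)\le\varepsilon$ for all $k\in\mathbb Z$ is $x$. Let $\zeta$ be a finite measurable partition, modulo null sets, with cells of $d_n$-diameter at most $\varepsilon$. For such $m$, the $T^n$-iterates of $\zeta$ separate the points of a set of full measure. The Kolmogorov–Sinai theorem therefore gives
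$$nh_m(T)=h_m(T^n,\zeta)\le\mathbf H_m(\zeta).$$

**(F3) Katok's formula** [K, Theorem 1.1]. Let $m$ be ergodic, and let $N(n,\delta)$ be the least number of $d_n$-balls of radius $\delta$ covering a set of measure at least $1/2$. Then $h_m(T)=\lim_{\delta\to0}\limsup_n\frac1n\log N(n,\delta)$.

## 2. The exchange argument

In this section $g$ is any homeomorphism of a compact metric space $X$.

A Borel set $K\subset X$ is a *gluing set* if there are $C>0$ and $\theta\in(0,1)$ with the following property. Given integers $t_0<\dots<t_l$ and points $x_1,\dots,x_l$ with $g^{t_{i-1}}x_i\in K$ and $g^{t_i}x_i\in K$, there is $z\in X$ such that, for every $i$,
$$
d(g^kz,g^kx_i)\le C\theta^{\min\{k-t_{i-1},\,t_i-k\}}\qquad(t_{i-1}\le k<t_i).
$$
The constant $C$ may exceed the diameter of $X$, so no transition times are needed.

**Theorem 2.** *Let $\varphi$ be Hölder continuous with finite pressure $P$. Let $\mu,\nu$ be ergodic equilibrium states that are $\varepsilon_0$-expansive for some $\varepsilon_0>0$. If a gluing set $K$ satisfies $\mu(K),\nu(K)\ge7/8$, then $\mu=\nu$.*

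*Proof.* Suppose $\mu\ne\nu$, and choose a continuous $w$ with $\int w\,d\mu-\int w\,d\nu=3$. On $X^2$, with the maximum metric, put $T=g\times g$, $m=\mu\times\nu$ and
$$
\psi(x_1,x_2)=\varphi(x_1)+\varphi(x_2),\qquad \Delta(x_1,x_2)=w(x_1)-w(x_2).
$$
Then $m$ is $\varepsilon_0$-expansive and $h_m(T)+\int\psi\,dm=2P$. The flip $\iota(x_1,x_2)=(x_2,x_1)$ is an isometry that preserves $\psi$ and reverses the sign of $\Delta$. Birkhoff's theorem, applied to $\mu$ and $\nu$ separately, gives
$$\delta_N:=m\{S_N\Delta<2N\}\longrightarrow0.$$

Fix $\varepsilon\in(0,\varepsilon_0/2]$ such that $\Delta$ varies by at most $1$ over distances at most $\varepsilon$. Fix an integer $\tau\ge1$ with $C\theta^\tau\le\varepsilon/2$, and a finite Borel partition $\xi$ of $X^2$ of diameter at most $\varepsilon_0$.

Now take $p\in(0,1/2)$, an integer $N>4\tau\|\Delta\|_\infty$ with $\delta_N\le1/2$, and an integer $\ell\ge1$. Put $n=\ell N$. The constants $C_1,C_2$ below do not depend on $p$, $N$ or $\ell$.

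Construct $E_n\subset X$ greedily. Choose a point maximizing $S_n\varphi$, delete its open $d_n$-ball of radius $\varepsilon/2$, and repeat on the compact remainder. The resulting set is $(n,\varepsilon/2)$-separated, hence finite. Considering the step at which a point is deleted, we see that
$$
\text{each }z\in X\text{ has some }e\in E_n\text{ with }d_n(z,e)<\varepsilon/2\text{ and }S_n\varphi(e)\ge S_n\varphi(z).\tag{1}
$$

**Step 1: exchange blocks at random.** Let $x\in X^2$ have law $m$. Independently of $x$, let $\omega=(\omega_j)_{0\le j<\ell}$ be independent bits, each equal to $1$ with probability $p$. Put $\sigma_j=1$ if $\omega_j=1$ and both $T^{jN}x$ and $T^{(j+1)N}x$ lie in $K\times K$. Otherwise put $\sigma_j=0$. Each of the four conditions of membership in $K$ fails with probability at most $1/8$, so
$$p/2\le\mathbb P(\sigma_j=1)\le p.\tag{2}$$
Define
$$
y_k=\iota^{\sigma_j}T^kx\quad\text{for }jN\le k<(j+1)N,\qquad J=\{0,n\}\cup\bigcup_{\omega_j=1}\{jN,(j+1)N\}.
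$$
The set $J$ depends only on $\omega$, and $\mathbb E|J|\le2p\ell+2$.

Each coordinate of $(y_k)$ is a concatenation of $g$-orbit segments. The junctions occur at times in $J$ at which both orbits are in $K$. By ergodicity, we can almost surely prolong the first segment backwards and the last one forwards until they too reach $K$. Gluing in each coordinate gives $z\in X^2$ with
$$d(T^kz,y_k)\le C\theta^{\operatorname{dist}(k,J)}\qquad(0\le k<n).$$
Since $\psi$ is Hölder and $\psi(y_k)=\psi(T^kx)$, summing a geometric series around each point of $J$ gives $S_n\psi(z)\ge S_n\psi(x)-C_1|J|$. By (1), some $Z\in E_n\times E_n$ therefore satisfies
$$S_n\psi(Z)\ge S_n\psi(x)-C_1|J|,\tag{3}$$
$$d(T^kZ,y_k)\le\varepsilon\quad\text{whenever }0\le k<n\text{ and }\operatorname{dist}(k,J)\ge\tau.\tag{4}$$
Take the first $Z$ satisfying (3) and (4), in a fixed ordering of $E_n\times E_n$. Then $Z$ is a measurable function of $(x,\omega)$.

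**Step 2: little of the original entropy is lost.** Fix $\omega$. Let $R(x)$ record the bits $\sigma_j$, together with the cell of $\xi$ containing $T^kx$ for each $k$ with $\operatorname{dist}(k,J)<\tau$. Since $\sigma_j=0$ unless $\omega_j=1$, the record $R$ takes at most $(2|\xi|^{2\tau})^{|J|}=:e^{C_2|J|}$ values.

Two points with the same $(Z,R)$ have $d_n$-distance at most $\varepsilon_0$: use the recorded cells at the recorded times, and (4) at the other times. By (F2), $nh_m(T)\le\mathbf H(Z)+C_2|J|$ for this fixed $\omega$. Averaging over $\omega$ gives
$$\mathbf H(Z\mid\omega)\ge nh_m(T)-C_2\,\mathbb E|J|.\tag{5}$$

**Step 3: the exchanges can be read from $Z$.** Since $J\subset N\mathbb Z$, estimate (4) applies to all but at most $2\tau$ times in each block. Hence
$$
\big|S_N\Delta(T^{jN}Z)-(-1)^{\sigma_j}S_N\Delta(T^{jN}x)\big|\le N+4\tau\|\Delta\|_\infty<2N.
$$
So the sign of $S_N\Delta(T^{jN}Z)$ is $(-1)^{\sigma_j}$, except with probability at most $\delta_N$. The bit $\sigma_j$ is determined by $Z$ and the indicator that this sign rule fails. Therefore $\mathbf H(\sigma_j\mid Z)\le H(\delta_N)$.

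Also $\mathbf H(\sigma_j)\ge H(p/2)$ by (2), and $\mathbf H(\sigma_j\mid\omega_j)\le p\log2\le p$. Consequently
$$
\mathbf I(\omega_j;Z)\ge\mathbf I(\omega_j;\sigma_j)-\mathbf H(\sigma_j\mid Z)\ge H(p/2)-p-H(\delta_N).
$$
The $\omega_j$ are independent, so
$$\mathbf I(\omega;Z)\ge\sum_j\mathbf I(\omega_j;Z)\ge\ell\big(H(p/2)-p-H(\delta_N)\big).\tag{6}$$

**Step 4: the gain exceeds the cost.** We have $\mathbf H(Z)=\mathbf H(Z\mid\omega)+\mathbf I(\omega;Z)$. Jensen's inequality, followed by (3), (5) and (6), gives
$$
\begin{aligned}
2\log\sum_{e\in E_n}\exp S_n\varphi(e)&\ge\mathbf H(Z)+\mathbb E\,S_n\psi(Z)\\
&\ge2nP+\ell\big(H(p/2)-p-H(\delta_N)\big)-(C_1+C_2)(2p\ell+2).
\end{aligned}
$$
Divide by $\ell$ and let $\ell\to\infty$. By (F1),
$$H(p/2)\le(1+2C_1+2C_2)\,p+H(\delta_N).$$
Letting $N\to\infty$ removes the last term. This is a contradiction, because $H(p/2)/p\to\infty$ as $p\to0$. ∎

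## 3. Expansivity and gluing on the torus

We return to (H1)–(H3) and put $\varepsilon_0=6\eta$. Let $G:\mathbb R^4\to\mathbb R^4$ be a lift of $g$. The map $G-A$ is periodic, hence bounded. We regard functions on $\mathbb T^4$ as periodic functions on $\mathbb R^4$.

By (H3), $|x-y|\le\varepsilon_0$ implies $|Gx-Gy|\le1/2$, and then $|Gx-Gy|$ equals the distance between the projected points. Induction gives:

**(Lift)** If two $g$-orbit segments stay $\varepsilon_0$-close, then lifts that start $\varepsilon_0$-close stay $\varepsilon_0$-close.

Lift the foliations, and write $d^s,d^u$ for the distances along their leaves. A lifted $W^{cs}$-leaf is complete. By (H1), its projection to $F^s$ is a local diffeomorphism that distorts lengths by a bounded factor, so it is a covering map. The leaf is therefore the graph of a $\frac13$-Lipschitz map $F^s\to F^u$. For $x,y$ on such a leaf,
$$|x-y|\le d^s(x,y)\le\tfrac43|(x-y)^s|\le2|x-y|.\tag{7}$$
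The same holds for $W^{cu}$, with $s$ and $u$ interchanged.

By the contraction principle, the graphs $W^{cs}(x)$ and $W^{cu}(y)$ meet in exactly one point $[x,y]$, for any $x,y\in\mathbb R^4$. Thus $G[x,y]=[Gx,Gy]$. The two closed cones in (H1) meet only at $0$, so there is a constant $c$ with
$$d^s(x,[x,y])+d^u([x,y],y)\le c|x-y|.\tag{8}$$
By (H2), $G$ is $\lambda$-Lipschitz for $d^s$, and $G^{-1}$ is $\lambda$-Lipschitz for $d^u$. Above the scale $16\rho$, both maps contract.

**Lemma 3.** *For $x,y$ on a common leaf of $W^{cs}$, respectively of $W^{cu}$,*
$$
\begin{aligned}
d^s(Gx,Gy)-16\rho&\le\tfrac12(1+\lambda_s)\big(d^s(x,y)-16\rho\big),\\
d^u(x,y)-16\rho&\le\tfrac12(1+\lambda_u^{-1})\big(d^u(Gx,Gy)-16\rho\big).
\end{aligned}
$$

*Proof.* By a *ball* we mean a lift of $\overline B(q,\rho)$ in the first case, and of $\overline B(q',\rho)$ in the second. Distinct balls are more than $1/2$ apart. So a path whose length outside the balls is at most $t$ meets at most $1+2t$ of them. By (7), two points of a leaf in the same ball have leaf distance at most $4\rho$. Put $\beta=4\rho(1+2t)\le4\rho+t/4$.

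In the first case, take a shortest leaf path from $x$ to $y$, and let $t$ be its length. By minimality, its length inside the balls is at most $\beta$. Hence
$$d^s(Gx,Gy)\le\lambda_st+(\lambda_{cs}-\lambda_s)\beta\le\lambda_st+2(1-\lambda_s)\beta.$$

In the second case, take a shortest leaf path from $Gx$ to $Gy$, and let $t$ be its length. Let its preimage have lengths $t_{\rm in}$ and $t_{\rm out}$ inside and outside the balls. Then $\lambda_ut_{\rm out}+\lambda_{cu}t_{\rm in}\le t$, and in particular $t_{\rm out}\le t$. We may keep this preimage, or successively shortcut it between its first and last visits to each ball. Thus
$$
d^u(x,y)\le t_{\rm out}+\min\{t_{\rm in},\beta\}\le\lambda_u^{-1}t+(1-\lambda_{cu}/\lambda_u)\beta\le\lambda_u^{-1}t+2(1-\lambda_u^{-1})\beta.
$$
In both cases the last inequality uses the third item of (H2). Substituting $2\beta\le8\rho+t/2$ finishes the proof. ∎

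Define two functions on $\mathbb T^4$:
$$
a=\begin{cases}\log\lambda_{cs}&\text{on }U,\\ \log\lambda_s&\text{off }U,\end{cases}
\qquad
b=\begin{cases}-\log\lambda_{cu}&\text{on }U',\\ -\log\lambda_u&\text{off }U'.\end{cases}
$$

**Lemma 4.** *For each $D>0$ there is $C_D$ such that, if $|x-y|\le D$ and $|G^nx-G^ny|\le D$, then*
$$|G^kx-G^ky|\le C_D\big(e^{S_ka(x)}+e^{S_{n-k}b(G^kx)}\big)\qquad(0\le k\le n).$$

*Proof.* Put $z=[x,y]$, $s_k=d^s(G^kx,G^kz)$ and $u_k=d^u(G^kz,G^ky)$. By (8), $s_0,u_n\le cD$. By Lemma 3, there is $k_0=k_0(D)$ such that $s_k\le17\rho$ for $k\ge k_0$, and $u_k\le17\rho$ for $k\le n-k_0$.

Let $k_0\le k<n-k_0$. A path realizing $s_k$ stays within $17\rho$ of $G^kx$. The preimage of a path realizing $u_{k+1}$ starts at $G^kz$ and has length at most $34\rho$, so it stays within $51\rho$ of $G^kx$. On the torus, the first path therefore misses $B(q,\rho)$ if $g^kx\notin U$, and the second misses $B(q',\rho)$ if $g^kx\notin U'$. By (H2),
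$$s_{k+1}\le e^{a(G^kx)}s_k,\qquad u_k\le e^{b(G^kx)}u_{k+1}.$$
For the at most $2k_0$ other values of $k\in[0,n)$, these inequalities hold with an extra factor $\lambda\max\{\lambda_s^{-1},\lambda_u\}$. Iterate them and use $|G^kx-G^ky|\le s_k+u_k$. ∎

Call an ergodic measure $\mu$ *good* if $\int a\,d\mu<0$ and $\int b\,d\mu<0$. For integers $r\ge1$, define the increasing Borel sets
$$K_r=\{x:\ S_na(x)\le r-n/r\ \text{ and }\ S_nb(g^{-n}x)\le r-n/r\ \text{ for all }n\ge0\}.$$
By Birkhoff's theorem, $\mu(K_r)\to1$ for every good $\mu$.

**Lemma 5.** *Every good measure is $\varepsilon_0$-expansive, and every $K_r$ is a gluing set.*

*Proof.* Suppose the full orbits of $x$ and $y$ stay $\varepsilon_0$-close. Applying (Lift) and Lemma 4 on the time interval $[-n,n]$ gives
$$d(x,y)\le C_{\varepsilon_0}\big(e^{S_na(g^{-n}x)}+e^{S_nb(x)}\big).$$
For a good measure, the right side tends to $0$ for almost every $x$. This proves the first claim.

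For the second, let $t_i,x_i$ be as in the definition of a gluing set, with $K=K_r$. We may assume $t_0=0$, and we put $n=t_l$. The torus has diameter $1$, so we can lift the $x_i$ successively with $|G^{t_i}x_i-G^{t_i}x_{i+1}|\le1$. Put $p_k=G^kx_i$ for $t_{i-1}\le k<t_i$, and $p_n=G^nx_l$. Then $|Gp_k-p_{k+1}|\le1$.

We first find a true orbit at bounded distance from $(p_k)$. The continuous functions
$$e_k(v)=G(p_k+v)-p_{k+1}-Av\qquad(0\le k<n)$$
are bounded by $1+2\|G-A\|_\infty$. Define a continuous self-map of $(\mathbb R^4)^{n+1}$ by
$$
v_k'=\sum_{0\le j<k}A^{k-1-j}e_j(v_j)^s-\sum_{k\le j<n}A^{k-1-j}e_j(v_j)^u\qquad(0\le k\le n).
$$
Since $A$ is hyperbolic, $|v'_k|\le D$ for a constant $D$ depending only on $G$ and $A$. Brouwer's theorem gives a fixed point. It satisfies $v_{k+1}=Av_k+e_k(v_k)$, that is, $p_{k+1}+v_{k+1}=G(p_k+v_k)$.

Put $z=p_0+v_0$. Then $|G^kz-G^kx_i|\le D+1$ at both $k=t_{i-1}$ and $k=t_i$. Between these times, Lemma 4 and the definition of $K_r$ give
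$$|G^kz-G^kx_i|\le C_{D+1}\,e^r\big(e^{-(k-t_{i-1})/r}+e^{-(t_i-k)/r}\big).$$
So $K_r$ is a gluing set, with $C=2C_{D+1}e^r$ and $\theta=e^{-1/r}$. ∎

## 4. Proof of Theorem 1

**Lemma 6.** *If $\mu$ is ergodic and not good, then $h_\mu(g)+\int\varphi\,d\mu\le\Phi_0$.*

*Proof.* We first show that every finite Borel partition $\xi$ of diameter at most $\varepsilon_0$ satisfies
$$h_\mu(g)\le\mathbf H_\mu(\xi)+6\log\lambda.\tag{9}$$
By (Lift), each cell of $\bigvee_{k=0}^ng^{-k}\xi$ has a lift $Y$ such that $Y$ and $G^nY$ each lie in a closed ball of radius $\varepsilon_0$. Fix $\delta\in(0,1)$ and put $\alpha=\delta\lambda^{-n}$. For $y\in Y$, choose $\hat y\in\alpha\mathbb Z^4$ with $|y-\hat y|\le\alpha$, and put $y^*=[y,\hat y]$. By (8),
$$|G^ky-G^ky^*|\le\lambda^kc\alpha\le c\delta\qquad(0\le k\le n).$$

Tile $F^u$ by squares of side $\alpha$. Label $y$ by the point $\hat y$ and by the square containing $(G^ny^*)^u$. There are $O(\alpha^{-4}\alpha^{-2})=O(\delta^{-6}\lambda^{6n})$ labels, uniformly in the cell.

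If $y_1,y_2$ have the same label, then $G^ny_1^*$ and $G^ny_2^*$ lie on one $W^{cu}$-leaf, at leaf distance at most $2\alpha$ by (7). Iterating backwards gives $|G^ky_1^*-G^ky_2^*|\le2\delta$ for $0\le k\le n$. So the points with a given label form a set of $d_n$-diameter at most $(2c+2)\delta$.

By the Shannon–McMillan–Breiman theorem, $\exp(nh_\mu(g,\xi)+o(n))$ cells cover a set of measure at least $1/2$. Since $h_\mu(g,\xi)\le\mathbf H_\mu(\xi)$, (F3) now gives (9).

Suppose $\int a\,d\mu\ge0$. By the definitions of $a$ and $\gamma$, we have $t:=\mu(\mathbb T^4\setminus U)\le\gamma$. (If instead $\int b\,d\mu\ge0$, use $U'$ in place of $U$ throughout.) Hence
$$\int\varphi\,d\mu\le(1-\gamma)\sup_{U\cup U'}\varphi+\gamma\sup_{\mathbb T^4}\varphi.\tag{10}$$

Take a maximal $3\eta$-separated subset of $\mathbb T^4$, with $M$ points. Replacing each point by its four translates by $(\pm\eta,0,0,0)$ and $(0,\pm\eta,0,0)$ gives an $\eta$-separated set. So $4M\le Le^h$.

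The $3\eta$-balls about the $M$ points cover the torus, and $\operatorname{diam}U\le120\rho\le\varepsilon_0$. So there is a partition $\xi$ of diameter at most $\varepsilon_0$ consisting of $U$ and at most $M$ other cells. Since $t\le\gamma\le1/2$,
$$
\mathbf H_\mu(\xi)\le H(t)+t\log M\le H(\gamma)+\gamma\log M\le H(2\gamma)+\gamma\log(4M).
$$
The last step holds because $H(2\gamma)+\gamma\log4$ is the entropy of $(\gamma,\gamma,1-2\gamma)$, which refines $(\gamma,1-\gamma)$. Combine this bound with $4M\le Le^h$, (9) and (10). ∎

Now assume $\Phi_0<P:=P(\varphi;g)$. The pressure is finite because $g$ is $C^1$.

**Existence.** Choose ergodic measures $\mu_i$ with $\Phi_0<h_{\mu_i}(g)+\int\varphi\,d\mu_i\to P$. Passing to a subsequence, assume $\mu_i\to\mu$ weakly. By Lemmas 6 and 5, every $\mu_i$ is $\varepsilon_0$-expansive.

Take a finite partition $\xi$ of diameter at most $\varepsilon_0$ whose cells have $\mu$-null boundaries. By (F2), for every $n$,
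$$h_{\mu_i}(g)=h_{\mu_i}(g,\xi)\le\frac1n\mathbf H_{\mu_i}\Big(\bigvee_{k=0}^{n-1}g^{-k}\xi\Big).$$
Letting $i\to\infty$ and then $n\to\infty$ gives $\limsup_i h_{\mu_i}(g)\le h_\mu(g)$. So $\mu$ is an equilibrium state.

**Uniqueness.** Let $\mu,\nu$ be ergodic equilibrium states. They are good by Lemma 6, so $\mu(K_r),\nu(K_r)\ge7/8$ for large $r$. Lemma 5 and Theorem 2 give $\mu=\nu$. By ergodic decomposition, there is only one equilibrium state. ∎

## 5. Recovering the theorem of Climenhaga, Fisher and Thompson

We use the numbering of the arXiv version of [CFT]. Their Theorem 4.1 concerns maps $g$ in a $C^1$ neighbourhood $\mathcal V(f_{BV})$ of a Bonatti–Viana deformation of $f_A$ at fixed points $q,q'$. These maps are homotopic to $f_A$, and our constants have the same meaning as theirs. Their standing assumptions imply ours:

- (H1) is part of the definition of $\mathcal V(f_{BV})$ in their §4, where the cones have width less than $1/3$.
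- The rates in (H2) are defined in their §4. The last item of (H2) follows from their assumption (6.1), which gives $\lambda-\lambda_s<2(1-\lambda_s)$, and from its centre-unstable counterpart in the same argument (their Lemma 6.3).
- They assume $\rho'':=1500\kappa\rho<6\eta$, where $\kappa\ge2$. They also take $\eta$ so small that a distance $24\eta\|Dg\|$ cannot wrap around the torus (§4 and the proof of Lemma 6.10). These two assumptions give (H3).

Put $Q=B(q,\rho''+\rho)\cup B(q',\rho''+\rho)$ and $V=\sup\{|\varphi(x)-\varphi(y)|:d(x,y)<1500\rho\}$. Their threshold is
$$
\Phi(\varphi;g)=6\log\lambda+(1-\gamma)\sup_Q\varphi+\gamma\Big(\sup_{\mathbb T^4}\varphi+\log L+h\Big)+H(2\gamma)+V.
$$
Since $U\cup U'\subset Q$, we have $\Phi_0\le\Phi-V$. Theorem 1 therefore gives their result.

**Corollary 7.** *If $g\in\mathcal V(f_{BV})$, $\varphi$ is Hölder continuous and $\Phi(\varphi;g)<P(\varphi;g)$, then $\varphi$ has a unique equilibrium state.*

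Their Theorem A also records two properties of the formula for $\Phi$.

First, let $\lambda\to1$ and $\rho\to0$ in the construction. The rates $\lambda_s,\lambda_u$ stay away from $1$, so $\gamma\to0$ and $\Phi\to\max\{\varphi(q),\varphi(q')\}$, uniformly over the maps constructed. This limit is less than $P(\varphi;f_A)$. Indeed, the unique equilibrium state for $f_A$ is a Gibbs measure [B], so it has full support and is neither $\delta_q$ nor $\delta_{q'}$.

Second, $\Phi$ is continuous in $\varphi\in C^0$ and $g\in C^1$. This is immediate from the formula, because a dominated splitting, and hence each of the four optimal rates, depends continuously on $g$.

This proves all of Theorem A. We do not revisit the separate application to SRB measures in [CFT, Theorem B].
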